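# Rewrite Theory for Clifford+T Operators: Completeness with and without Spare Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give generators and relations, in every dimension $N$, for the group of unitary matrices over $\mathbb Z[1/\sqrt2,i]$, the ring of Clifford+T circuits. The known presentation, due to Greylyn, stops at $N=4$. We prove that his relations are complete for every $N\ge7$ and incomplete for $N=5$, and that two explicit relations on five indices suffice to complete them for $N=5,6$. The proof is a critical pair analysis of the exact synthesis algorithm, in which the context of the one difficult pair is reduced to one of two small extensions. As an application, the three equations of the language $\sqrt\Pi$ are complete for Clifford+T on any number of qubits, although they are not complete at every type.

## 1 Introduction

Clifford+T is the standard gate set of fault-tolerant quantum computing. Giles and Selinger [9] showed that the operators it implements, given an ancilla, are the unitary matrices over $R=\mathbb Z[1/\sqrt2,i]$. They also showed that the group $U_N$ of such $N\times N$ matrices is generated by matrices acting on one or two basis vectors. This paper asks for the relations between those generators.

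Greylyn [10] found them for $N=4$ and left larger dimensions open. Presentations in all dimensions have since been found over three subrings of $R$ [1, 8, 13]. For $R$ itself, Bian and Selinger [1] single out the problem and report that the case analysis grows harder with the ring.

Our method has a parallel in the work of Bonchi, Gadducci, Kissinger, Sobociński and Zanasi on string diagrams [3]. They clip a branching of rewrites to a small critical pair, retaining an interface so that a join can be embedded back. When joinability depends on the context, they replace all contexts by finitely many extensions of the pair.

We do the same for the algorithm that reduces a unit vector to a basis vector. An orthonormal frame serves as the interface. Branchings clip to four coordinates, and only one kind depends on its context. The context of such a pair must compensate for its norm, and this lets us replace the context by one or two coordinates. The outcome is as follows.

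| Dimension | Greylyn's relations alone | With two more relations |
|---|---|---|
| $N\le4$ | complete [10] | not needed |
| $N=5$ | incomplete (Theorem 6.1) | complete (Theorem 5.2) |
| $N=6$ | not decided here | complete (Theorem 5.2) |
| $N\ge7$ | complete (Theorem 5.4) | not needed |

This also answers a question about $\sqrt\Pi$, the extension of reversible programming by two square roots and three equations [5]. Its equations were proved complete for Clifford circuits, Gaussian Clifford+T circuits, and Clifford+T circuits on at most two qubits. We remove the bound on the number of qubits.

**Synopsis.** Section 2 recalls the arithmetic and states the relations. Section 3 sets up the rewriting system and joins the easy branchings. Section 4 treats the remaining critical pair. Section 5 proves completeness. Section 6 gives two case studies, dimension five and $\sqrt\Pi$, and Section 7 concludes.

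**Related work.** The reduction algorithm is that of [9], measured by the denominator exponent used in [10]. Induction along such an algorithm is the method of [1, 10, 13], and our argument reproves Greylyn's theorem on the way. The passage from loops in a graph to relations in a group is classical [4, 15]. Our strategy resembles that of [3], but uses none of its theorems.

Other completeness results concern different languages. The ZX-calculus is complete for Clifford+T [11], but its derivations pass through non-unitary diagrams. Clément [7] axiomatises real-Clifford+CH circuits, starting from [8]. The axioms of $\sqrt\Pi$ are extended to higher roots of unity in [6]. To our knowledge, completeness there relies on enlarging the space and does not give a presentation in a fixed dimension.

## 2 Background

**Notation.** Let $\omega=e^{i\pi/4}$ and $O=\mathbb Z[\omega]$, so that $R=O[1/2]$. A *phase* is a power of $\omega$. We put
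$$\delta=1+\omega,\qquad \delta'=1-\omega,\qquad p=1+\sqrt{-2}.$$
The inner product is linear in its second argument, and $e_1,\dots,e_N$ is the standard basis.

### 2.1 Residues

The only prime of $O$ above $2$ is $\delta$, and $O/\delta=\mathbb F_2$. Let $\nu$ be its valuation, so that $\nu(\sqrt2)=2$, $\nu(2)=4$ and $O=\{x\in R:\nu(x)\ge0\}$. An element is *odd* if $\nu=0$ and *even* if $\nu\ge1$.

The *weight* of $x\in O$ is the sum of the squares of its coefficients in the basis $1,\omega,\omega^2,\omega^3$. It equals the rational part of $|x|^2$, and it has the parity of $x$. The elements of weight one are the phases.

**Lemma 2.1.** Let $x,y$ be odd.

1. Exactly two phases $\pm\theta$ satisfy $x\equiv\theta y \pmod{\delta^3}$. Then $\nu(x\pm i\theta y)=2$, and $\nu(x-\theta' y)=1$ for the other four phases $\theta'$.
2. We have $|x|^2\equiv1+2\tau(x)\pmod{2\sqrt2}$ for a unique $\tau(x)\in\mathbb Z/2$, the *type* of $x$. Moreover $\tau(xy)=\tau(x)+\tau(y)$.
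3. If $x\equiv y\pmod{\delta^3}$, then $x$ and $y$ have the same type exactly when $x\equiv y\pmod{\delta^4}$. Elements of the same type are congruent modulo $\delta^5$ up to a phase.

*Proof.* The valuation of $1-\omega^j$ is $1$ for odd $j$, is $2$ for $j=\pm2$, and is $4$ for $j=4$. So the phases represent all four odd classes modulo $\delta^3$, which gives (1). They form a subgroup of index two among the odd classes modulo $\delta^4$, and also modulo $\delta^5$.

Since $\lambda+\bar\lambda\in\sqrt2\,O$ for $\lambda\in O$, the class of $|x|^2$ modulo $2\sqrt2$ depends only on $x$ modulo $2$. It is $1$ on the phases and $3$ on $p$, which therefore represents the other coset. This gives (2) and (3). ∎

### 2.2 Generators and relations

The matrix $\omega_{[j]}$ multiplies $e_j$ by $\omega$. The matrix $X_{[j,k]}$ exchanges $e_j$ and $e_k$, and $H_{[j,k]}$ sends them to $(e_j+e_k)/\sqrt2$ and $(e_j-e_k)/\sqrt2$. Each fixes the other basis vectors. The first two kinds generate the finite monomial group $M_N$.

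Greylyn's relations [10], reproduced in [2, Figure 3], make sense for any number of indices. Some of them present $M_N$. Others say that $H_{[j,k]}$ is the conjugate of $H=H_{[1,2]}$ by any permutation sending $1,2$ to $j,k$. Taking these as understood leaves the following.

**Definition 2.2.** The group $\Gamma_N$ is generated by $M_N$ and $H$, subject to these relations, where any that mentions a missing index is omitted.

- **(G1)** $H^2=1$ and $HX_{[1,2]}=\omega_{[2]}^4H$. Also, $H$ commutes with $\omega_{[1]}\omega_{[2]}$ and with the elements of $M_N$ that fix $e_1$ and $e_2$.
- **(G2)** $H\omega_{[1]}^2H=\omega_{[1]}^6H\omega_{[1]}^3\omega_{[2]}^5$.
- **(G3)** $H_{[1,2]}H_{[3,4]}=H_{[3,4]}H_{[1,2]}$.
- **(G4)** $H_{[1,2]}H_{[3,4]}H_{[1,3]}H_{[2,4]}=H_{[1,3]}H_{[2,4]}H_{[1,2]}H_{[3,4]}$.

For the new relations, let $N\ge5$ and $\epsilon=\pm1$, and put
$$Z_\epsilon=H_{[2,3]}H_{[2,5]}\,\omega_{[4]}^{-\epsilon}H_{[1,4]}\,\omega_{[4]}^{\epsilon}H_{[1,4]}\,\omega_{[4]}^{\epsilon}H_{[1,4]}H_{[1,2]}.$$

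- **(P$_\epsilon$)** $X_{[3,4]}$ commutes with $Z_\epsilon\,\omega_{[1]}Z_\epsilon^{-1}$.

These hold in $U_N$, because direct computation gives
$$Z_1e_1=(\bar\omega p\,e_1+e_2+e_3+e_4+\sqrt2\,e_5)/\sqrt8, \tag{1}$$
and $Z_{-1}e_1$ is the complex conjugate. Throughout, $\Gamma$ is either $\Gamma_N$ or its quotient by (P$_{\pm1}$).

## 3 Confluence for frames

### 3.1 Frames and descents

**Definition 3.1.** A *line* is a unit vector of $R^N$, up to a phase. A *frame* is a set of $N$ pairwise orthogonal lines. A *move* replaces two lines, with any representatives $u,v$, by $(u\pm v)/\sqrt2$.

Moves are reversible, and form the edges of a graph $\mathcal F$. For a set $Y$ of lines, $\mathcal F(Y)$ is the subgraph of frames containing $Y$. A path has *width at most $r$* if it lies in some $\mathcal F(Y)$ with $|Y|=N-r$.

The group $U_N$ is transitive on frames and on oriented edges. The stabiliser of the standard frame $f_0$ is $M_N$. Three kinds of loop will matter.

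- A *triangle* runs through the frames obtained from $\{u,v\}$, $\{(u\pm v)/\sqrt2\}$ and $\{(u\pm iv)/\sqrt2\}$ by adding the same $N-2$ lines.
- A *square* performs moves on two disjoint pairs in the two possible orders.
- For an *octagon*, choose representatives $e_a,e_b,e_c,e_d$ of four lines of a frame. Let $\varphi$ be the frame in which they are replaced by $(e_a\pm e_b\pm e_c\pm e_d)/2$, with an even number of minus signs. Each matching of $a,b,c,d$ into two pairs gives a path to $\varphi$: two moves on the matched pairs, then two further moves. The paths of two different matchings form an octagon.

Fix a nonzero $w\in R^N$. Its coordinates in a frame are defined up to phases. Their least valuation is written $-k$, and the coordinates of $\delta^kw$ are called *scaled*. The odd scaled coordinates are *leading*. If there are $m$ of them, the *height* of the frame is $(k,m)$, ordered lexicographically. A *descent* is a move that lowers the height.

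**Lemma 3.2.**

1. Each pair $a,b$ of leading coordinates of $f$ admits exactly one descent $f\to f_{ab}$. There are no other descents.
2. A move that preserves the height acts on two non-leading coordinates, or on two leading ones. In the second case it forms a triangle with the descents on that pair.
3. If $w$ is a unit vector, then $k\ge0$, and $k=0$ exactly when the frame contains $w$. If $k\ge1$ then $m$ is even, and if $m\ge4$ then $k\ge4$.

*Proof.* A move sends scaled coordinates $x,y$ to $(x\pm y)/\sqrt2$. If exactly one is odd, $k$ increases. If neither is odd, the height cannot decrease. If both are odd, the results are even, odd or non-integral according as $\nu(x-y)$ is at least $3$, equal to $2$, or equal to $1$. Lemma 2.1(1) now gives (1) and (2).

For (3), the scaled coordinates $x_j$ satisfy $\sum|x_j|^2=|\delta|^{2k}$, so $m$ is even when $k\ge1$. Let $\sigma$ be the automorphism $\omega\mapsto-\omega$. For nonzero $x\in O$, the number $|x|^2|\sigma x|^2$ is a positive integer. By Cauchy–Schwarz, the number of nonzero $x_j$ is at most $|\delta|^k|\delta'|^k=2^{k/2}$. The remaining claims follow. ∎

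Repeated descents thus lead from any frame to one containing a given unit vector, and $\mathcal F(w)$ is a copy of the graph in dimension $N-1$. By induction, $\mathcal F(Y)$ is nonempty and connected for every set $Y$ of orthogonal lines.

### 3.2 From relations to loops

Let $\widetilde{\mathcal F}$ be the graph with vertex set $\Gamma/M_N$ and edges $\{gM_N,gHM_N\}$.

**Lemma 3.3.** The map $\widetilde{\mathcal F}\to\mathcal F$ is a connected covering, and its deck group is the kernel of the surjection $\Gamma\to U_N$.

Call a loop *trivial* if it lifts to a closed path. Triangles, squares and octagons are trivial. If $\Gamma=\Gamma_N$, every trivial loop is a product of conjugates of these, up to backtracking.

*Proof.* The subgroup of $M_N$ fixing $Hf_0$ is generated by $\omega_{[1]}\omega_{[2]}$, $X_{[1,2]}$, $\omega_{[2]}^4$ and the elements fixing $e_1,e_2$. By (G1), $H$ normalises it in $\Gamma$. Hence the neighbours of the coset $M_N$ correspond bijectively to those of $f_0$, and the map is a covering. Surjectivity follows from the connectedness of $\mathcal F$.

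A word traces a path, obtained by applying its prefixes to $f_0$. Relations (G2), (G3) and (G4) trace a triangle, a square and an octagon. All other such loops are translates of these, up to the order of commuting moves.

Finally, (G1) presents the amalgam of the stabilisers of a vertex and an edge. By Bass–Serre theory [15], this is the group of lifts of $U_N$ to the universal cover of $\mathcal F$. Imposing the other relations kills exactly the translates of their loops. ∎

So $\Gamma\cong U_N$ exactly when every loop is trivial. Triviality is invariant under $U_N$. Two paths are *equivalent* if together they form a trivial loop.

### 3.3 Joinability

**Definition 3.4.** Two descents from $f$ are *joinable* if the path $f_1\leftarrow f\to f_2$ is equivalent to a path of frames lower than $f$.

This is an equivalence relation on the descents from $f$. The next lemma is a form of Newman's lemma [14].

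**Lemma 3.5.** Let $S$ be a set of frames closed under descents, and let $\kappa$ be a height. Suppose that each frame of $S$ above $\kappa$ has a descent, and that its descents are joinable within $S$. Then every path in $S$ whose endpoints have height at most $\kappa$ is equivalent to a path in $S$ of height at most $\kappa$.

*Proof.* Suppose that the greatest height on the path exceeds $\kappa$, and consider an edge $ff'$ with both ends at that height. If it acts on leading coordinates, replace it by the other two sides of its triangle. Otherwise choose leading coordinates $a,b$, and use a square to replace it by $f,f_{ab},f'_{ab},f'$.

Every highest vertex now has two lower neighbours on the path, and joinability removes it. Only finitely many heights lie in between, so the process ends. ∎

A frame with $m=4$ is *balanced* if the types of its leading coordinates sum to zero, and *critical* otherwise.

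**Lemma 3.6.** If $m$ is even and $f$ is not critical, all descents from $f$ are joinable.

*Proof.* For $m=2$ there is only one descent. Descents on disjoint pairs are joined by a square. For $m\ge6$ this suffices, since two overlapping pairs are both disjoint from a third.

Let $m=4$, and choose phases so that $a\equiv b\equiv c\equiv d\pmod{\delta^3}$. Since $f$ is balanced, Lemma 2.1(3) gives $a+b+c+d\equiv0\pmod{\delta^4}$. After changing the sign of $d$ if necessary, this holds modulo $\delta^5$. Changing two signs preserves that congruence. So the four new coordinates of $\varphi$ are even, and the octagons join the three matchings. ∎

**Lemma 3.7.**

1. Let $W$ be spanned by at most four lines of a frame, and let $u\in W$ satisfy $\nu(|u|^2)\ge6$. The frames of $W$ in which all coordinates of $u$ are even form a nonempty connected graph.
2. Every loop of width at most four is trivial.

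*Proof.* For (1) we may assume $u\ne0$. In a frame with $k\ge0$, the squared moduli of the scaled coordinates sum to zero modulo $2\sqrt2$. So $m$ is even, and by Lemma 2.1(2) the frame is not critical. Descents therefore reach $k<0$, and Lemmas 3.5 and 3.6 give connectedness.

For (2), take a unit vector $w$ in the space where the loop moves. If $m=4$ then $k\ge4$, so again no frame is critical. We push the loop into $\mathcal F(w)$ and induct on the width. ∎

## 4 Critical pair analysis via extensions

Let $w$ be a unit vector and $f$ a critical frame. Name its leading coordinates so that $a,b,c$ have one type and $d$ has the other. Write $f_{ab|cd}$ for the result of two descents, and $e_a$ for the basis vector carrying $a$. By symmetry and the use of squares, it suffices to join the descents on $ab$ and $ac$.

**Example 4.1.** Take the coordinates $(1,1,1,p,\sqrt2)/\sqrt8$. The descents on $ab$ and $ac$ give the same coordinates up to order, but in different frames. Forgetting the frame would make the pair look joined. It is not: Section 6.1 shows that (G1)–(G4) cannot join it in dimension five.

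### 4.1 Reducing the context

**Construction 4.2.** A descent formula applied to two non-leading coordinates of equal valuation raises both valuations and preserves the height. Such a move commutes with the descents on $a,b,c,d$, so it does not affect their joinability. We use these moves until there is at most one scaled coordinate of each of the valuations $1$, $2$ and $3$.

Since $k\ge4$, the squared moduli of all scaled coordinates sum to zero modulo $4$. On the other hand,
$$|a|^2+|b|^2+|c|^2+|d|^2\equiv2\pmod{2\sqrt2}.$$
Hence no coordinate has valuation $1$, and exactly one, called $x$, has valuation $2$. There are two cases.

- *Extension I:* all further coordinates have valuation at least $4$.
- *Extension II:* there is a coordinate $y$ of valuation $3$.

We join the second extension by first going up.

**Lemma 4.3.** Suppose that $g$ has exactly six leading coordinates, $a,b,c$ of one type and $d,d',d''$ of the other. Then the descents on $ab$ and $ac$ from $f=g_{d'd''}$ are joinable.

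*Proof.* For a matching $\mu$ of the six coordinates, let $g_\mu$ be the result of its three descents. By squares, their order is immaterial. Consider
$$\mu_1=ab|cd|d'd'',\quad \mu_2=ad'|bd''|cd,\quad \mu_3=ad'|bd|cd'',\quad \mu_4=ac|bd|d'd''.$$
Consecutive matchings share a pair of coordinates of different types. The descent on that pair gives a balanced frame. Its octagon shows that the path from $g_{\mu_j}$ to $g_{\mu_{j+1}}$ through $g$ is equivalent to a path on which all six coordinates are even.

Concatenate the three paths. The result is equivalent to the path from $g_{\mu_1}=f_{ab|cd}$ to $g_{\mu_4}=f_{ac|bd}$ through $g$, and so to the one through $f$. ∎

**Lemma 4.4.** Extension II is joinable.

*Proof.* A move on $x,y$ gives the coordinates $(x\pm\theta y)/\sqrt2$ for a phase $\theta$. They are odd and congruent modulo $\delta^5$, so they have the same type. Replacing $\theta$ by $i\theta$ changes them by elements of valuation $3$, which changes the type. We choose $\theta$ so that they have the type of $d$, and apply Lemma 4.3. ∎

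### 4.2 Quadrangles

**Definition 4.5.** Let $W$ be spanned by five lines of a frame, and keep the other lines fixed. A *quadrangle* is a cyclic sequence $(r,y,r',y')$ of lines in $W$, each orthogonal to the next, with $\langle r,r'\rangle=1/2$ for suitable representatives. A loop *follows* it if it consists of four successive paths, in frames of $W$ containing $r$, $y$, $r'$ and $y'$ respectively.

The frames at each corner form a connected graph, and each side has width at most four. So by Lemma 3.7(2), if one loop following a quadrangle is trivial, all are. We then call the quadrangle trivial.

For an orthonormal basis $e_a,e_b,e_c,e_d,e_x$ of $W$ and $q\in\{p,\bar p\}$, put
$$y_{ab}=\frac{e_a-e_b}{\sqrt2},\qquad y_{ac}=\frac{e_a-e_c}{\sqrt2},\qquad z=\frac{e_a+e_b+e_c+q\,e_d+\sqrt2\,e_x}{\sqrt8}. \tag{2}$$
We call $(z,y_{ab},e_x,y_{ac})$ a *standard quadrangle*. For each $q$, these form one orbit under $U_N$.

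**Lemma 4.6.** If the standard quadrangles are trivial, extension I is joinable.

*Proof.* Let $u$ be the projection of $\delta^kw$ onto the span $W$ of $e_a,e_b,e_c,e_d,e_x$. Then $\nu(|u|^2)\ge8$. Choose phases so that $a\equiv b\equiv c\pmod{\delta^5}$. The inner products of $u$ with $y_{ab}$ and $y_{ac}$ then have valuation at least $3$. We first arrange the same for $z$.

The sum $s=a+b+c$ is congruent to $-a$ modulo $\delta^5$, so it has the type of $pd$. Choose the phase of $d$ so that $pd\equiv s\pmod{\delta^5}$. The same congruence holds for $\bar pd$. For $q\in\{p,\bar p\}$, put
$$A_q=(qd+s)/2,\qquad B_q=(qd-s)/2.$$
Then $B_q$ is even, $A_q$ is odd, and
$$|A_q|^2+|B_q|^2=(|s|^2+3|d|^2)/2. \tag{3}$$
The identity $|s|^2+|a-b|^2+|b-c|^2+|c-a|^2=3(|a|^2+|b|^2+|c|^2)$ gives
$$|s|^2+3|d|^2\equiv3(|u|^2-|x|^2)\equiv2\pmod4.$$
So the right side of (3) is $1$ modulo $2$. The same is true of $|A_q|^2$, and hence $\nu(B_q)\ge2$.

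Now $B_p-B_{\bar p}=\sqrt{-2}\,d$ has valuation $2$. So one of $B_p,B_{\bar p}$ has valuation $2$ and the other has valuation at least $3$. By (3), $A_p$ and $A_{\bar p}$ have different types.

Choose $q$ so that $A_{\bar q}$ has the type of $x/\sqrt2$. Then choose the phase of $x$ so that $A_{\bar q}\equiv-x/\sqrt2\pmod{\delta^5}$. With $z$ as in (2),
$$\nu\langle z,u\rangle=\nu\bigl(2(A_{\bar q}+x/\sqrt2)/\sqrt8\bigr)\ge4+5-6=3.$$

Call a frame of $W$ even if all coordinates of $u$ in it are even. Such frames are lower than $f$. Let $Y$ be any of
$$\{y_{ab}\},\quad\{y_{ab},z\},\quad\{z\},\quad\{z,y_{ac}\},\quad\{y_{ac}\}.$$
The projection of $u$ orthogonal to $Y$ has squared norm of valuation at least $6$. By Lemma 3.7(1), the even frames containing $Y$ form a nonempty connected graph.

So there is a path of even frames from $f_{ab|cd}$ to $f_{ac|bd}$, whose frames contain first $y_{ab}$, then $z$, then $y_{ac}$. The path through $f$ contains $e_x$ throughout. Together they follow a standard quadrangle, so they are equivalent. ∎

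**Theorem 4.7.** If the standard quadrangles are trivial, then $\Gamma\cong U_N$.

*Proof.* Consider a loop in $\mathcal F(Y)$, and choose a unit vector $w$ orthogonal to $Y$. Lemmas 3.6, 4.4 and 4.6 join all descents for $w$. The joins stay in $\mathcal F(Y)$, since they only move lines on which $w$ has a nonzero coordinate at the outset. By Lemma 3.5, the loop can be pushed into $\mathcal F(Y\cup\{w\})$. Induction on the width shows that every loop is trivial. ∎

## 5 Completeness

### 5.1 A criterion for triviality

Let $\tilde f=gM_N$ be a vertex of $\widetilde{\mathcal F}$, and let $y=ge_j$ be a line of its frame. Put
$$t(y,\tilde f)=g\,\omega_{[j]}\,g^{-1}\in\Gamma.$$
This is the unique element fixing $\tilde f$ whose matrix multiplies $y$ by $\omega$ and fixes $y^\perp$. By (G1), it does not change as $\tilde f$ travels along the lift of a path in $\mathcal F(y)$.

**Lemma 5.1.** Let $\lambda$ follow the quadrangle $(r,y,r',y')$, starting at a frame that contains $r$. Suppose that a lift of $\lambda$ goes from $\tilde f$ to $\tilde f'$, and that $t(r,\tilde f)=t(r,\tilde f')$. Then the quadrangle is trivial.

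*Proof.* The element $s=t(r,\tilde f)^4$ fixes both $\tilde f$ and $\tilde f'$. Its matrix is the reflection in $r$, which fixes $y,y'$ and sends $r'$ to $r''=r'-r$. So $s\lambda$ follows $(r,y,r'',y')$, and has a lift with the same endpoints as the lift of $\lambda$.

The loop $\lambda^{-1}\cdot s\lambda$ is therefore trivial. It visits frames containing $r$ on two stretches, one between frames containing $y$ and one between frames containing $y'$. By Lemma 3.7(2), these stretches can be replaced by paths that also contain $y$ and $y'$ respectively. Hence $(r',y,r'',y')$ is trivial.

The reflections in $r$ and $r'$ generate a symmetric group that permutes the lines $r,r',r''$ in all ways and fixes $y,y'$. So the original quadrangle is a translate of the trivial one. ∎

### 5.2 Completeness without spare dimensions

**Theorem 5.2.** For every $N\ge5$, the relations (G1)–(G4) and (P$_{\pm1}$) present $U_N$.

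*Proof.* Let $z=Z_\epsilon e_1$. By (1), this is the vector $z$ of (2), with $e_a,e_b,e_c,e_x$ equal to $e_2,e_3,e_4,e_5$ and with $e_d$ a multiple of $e_1$. The two values of $\epsilon$ give the two values of $q$.

The first move of the path traced by $Z_\epsilon$ preserves $e_5$. No later letter involves the index $3$, so all later frames contain $y_{ab}$. Likewise, the path traced by $X_{[3,4]}Z_\epsilon$ passes through frames containing $y_{ac}$. Both end at frames containing $z$.

Follow the first path backwards, then the second, and close the loop among frames of $W$ containing $z$. This loop follows the standard quadrangle. At the two ends of its lift, the elements $t(z,\cdot)$ are $Z_\epsilon\omega_{[1]}Z_\epsilon^{-1}$ and its conjugate by $X_{[3,4]}$. They agree by (P$_\epsilon$). Lemma 5.1 and Theorem 4.7 finish the proof. ∎

### 5.3 Completeness with two spare dimensions

Now let $\Gamma=\Gamma_N$ with $N\ge7$. We verify the hypothesis of Lemma 5.1 by rewriting with respect to a vector that lies partly outside $W$.

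Call $x\in O$ *plain* if it is zero or, up to a phase, equals $\sqrt2^{\,j}$ times one of $1,\delta,\delta'$, with $j\ge0$. Every even element of weight at most four is plain. Indeed, the nonzero ones are, up to phases,
$$\delta,\quad \delta',\quad \sqrt2,\quad 2,\quad \sqrt2\delta,\quad \sqrt2\delta'.$$
Fix a unit vector $w$. A frame is *plain* if all coordinates of $4w$ in it are even and plain.

**Lemma 5.3.** Every path of plain frames with endpoints in $\mathcal F(w)$ is equivalent to a path in $\mathcal F(w)$.

*Proof.* We apply Lemma 3.5 to the plain frames, displaying coordinates of $4w$ up to phases. Up to a common power of $\sqrt2$, a descent has one of the forms
$$(\beta,\beta)\mapsto(\sqrt2\beta,0),\qquad(\delta,\delta')\mapsto(\sqrt2,\sqrt2).$$
So descents preserve plainness, and the joins by squares are plain.

We have $\delta'/\delta=-i(\sqrt2-1)$, which has type $1$. So the leading coordinates of a balanced frame are $(\beta,\beta,\beta,\beta)$ or a multiple of $(\delta,\delta,\delta',\delta')$. With these phases, $\varphi$ has coordinates $(2\beta,0,0,0)$ or the same multiple of $(2,2,0,0)$. The joins by octagons are therefore plain.

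Consider a critical frame. The squared moduli of all coordinates sum to $16$. This forces the leading ones to be $(\delta,\delta,\delta,\delta')$, up to exchanging $\delta$ and $\delta'$. The others contribute $8-2\sqrt2$, so the nonzero ones among them are
$$(\sqrt2\delta',2)\qquad\text{or}\qquad(\sqrt2\delta',\sqrt2,\sqrt2).$$
A move preserving height and plainness turns the second case into the first, and joinability transfers by squares.

Only six coordinates are now nonzero. Since $N\ge7$, we can make the move $(\sqrt2\delta',0)\mapsto(\delta',\delta')$. This gives three leading coordinates of each type, so Lemma 4.3 applies. Its join consists of descents and octagons from plain frames, and is plain. ∎

**Theorem 5.4.** For every $N\ge7$, Greylyn's relations (G1)–(G4) present $U_N$.

*Proof.* Take a standard quadrangle, in a frame $f$ with basis $e_a,e_b,e_c,e_d,e_x,e_6,\dots,e_N$. Put $w=(z-e_6)/\sqrt2$. Up to phases, the coordinates of $4w$ in $f$ are
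$$(1,1,1,q,\sqrt2,\sqrt8,0,\dots,0).$$

Starting from $f_{ab|cd}$, apply descents for $z$ until a frame $f_1$ containing $z$ is reached. All frames on the way contain $y_{ab}$, since its coordinate is zero. Obtain $f_2$ from $f_{ac|bd}$ in the same way. Let $\pi$ be the resulting path from $f_1$ to $f_2$ through $f$. Closing it among frames of $W$ containing $z$ gives a loop that follows the quadrangle.

*Step 1: $\pi$ is equivalent to a plain path.* The descent on $(1,q)$ gives two nonzero even coordinates of total weight four. So $f_{ab|cd}$ and $f_{ac|bd}$ are plain. The descents for $z$ preserve plainness by the formulas in Lemma 5.3. It remains to replace the part of $\pi$ through $f$.

Apply the move $(\sqrt8,0)\mapsto(2,2)$, which commutes with the descents on $a,b,c,d$. Then apply $(\sqrt2,2)\mapsto(1+\sqrt2,1-\sqrt2)$. This gives a frame $g$ with coordinates
$$(1,1,1,q,1+\sqrt2,1-\sqrt2,2,0,\dots,0).$$
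It has three leading coordinates of each type. We check that the path given by Lemma 4.3 is plain.

The frames $g_{\mu_1}$ and $g_{\mu_4}$ are plain by inspection. In $g_{\mu_2}$ and $g_{\mu_3}$, each descent acts on a pair of different types and total weight four. So all six resulting coordinates have weight two. Each of the three frames $\varphi$ is obtained from $g_{\mu_2}$ or $g_{\mu_3}$ by moves on two disjoint pairs of these coordinates. Its new coordinates are even and of weight at most four, hence plain. The other frames on the path use only lines of the frames just listed.

*Step 2: the criterion holds.* Lift $\pi$ to a path from $\tilde f_1$ to $\tilde f_2$. Let $\tilde f_j^{\,w}$ be the neighbour of $\tilde f_j$ in which $z,e_6$ are replaced by $(z\pm e_6)/\sqrt2$. Its frame is plain and contains $w$.

By Step 1 and Lemma 5.3, $\tilde f_1^{\,w}$ and $\tilde f_2^{\,w}$ are joined by the lift of a path in $\mathcal F(w)$. So $t(w,\tilde f_j^{\,w})$ is an element $\alpha$ independent of $j$. Since $\pi$ lies in $\mathcal F(e_6)$, the element $\beta=t(e_6,\tilde f_j)$ is also independent of $j$.

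By the relation $H\omega_{[2]}^4H=X_{[1,2]}$, the element $\alpha^4$ fixes $\tilde f_j$ and exchanges $z$ with $e_6$. Therefore
$$t(z,\tilde f_1)=\alpha^4\beta\alpha^{-4}=t(z,\tilde f_2).$$
Closing the loop among frames containing $z$ preserves this element. By Lemma 5.1 the quadrangle is trivial, and Theorem 4.7 applies. ∎

## 6 Case studies

### 6.1 An incomplete case: dimension five

We construct an invariant of loops that detects a quadrangle. It is modelled on the retraction of a building onto the link of a vertex, but needs no building theory.

**Theorem 6.1.** The kernel of $\Gamma_5\to U_5$ is infinite.

*Proof.* Give the hyperplane $\sum y_j=0$ in $\mathbb Q(\omega)^6$ the inner product $\frac12\sum\bar y_jy'_j$. We identify $R^5$ with the $R$-span of the orthonormal vectors
$$e_a=\frac{(-1,1,1,-1,0,0)}{\sqrt2},\quad e_b=\frac{(1,-1,1,-1,0,0)}{\sqrt2},\quad e_c=\frac{(1,1,-1,-1,0,0)}{\sqrt2},$$
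$$e_d=-\frac{(1,1,1,1,-2,-2)}{\sqrt2\,p},\qquad e_x=(0,0,0,0,1,-1).$$
Every vector in this span has entries in $p^{-1}R$, whose differences lie in $R$. For $q=p$, the standard quadrangle is
$$z=(0,0,0,-1,1,0),\quad y_{ab}=(-1,1,0,0,0,0),\quad e_x,\quad y_{ac}=(-1,0,1,0,0,0).$$

For a unit vector $y$, let $-n$ be the least valuation of a difference of two entries. Put $\xi_j=\delta^n(y_j-y_6)\in O$ and $s=\sum\xi_j=-6\delta^ny_6$. Then
$$\sum|\xi_j|^2=2|\delta|^{2n}+|s|^2/6. \tag{4}$$

We claim that $n\ge-1$. Otherwise $6|y_6|^2=\sum|y_j-y_6|^2-2$ has valuation at least $4$, so all $py_j$ lie in $O$. There are two cases.

- If some $y_j$ is zero, all entries lie in $O$ and their weights sum to $2$. Since they sum to zero, two are opposite phases and the rest vanish. This gives $n=0$.
- If none is zero, the six elements $py_j$ have total weight $6$, so they are phases. They are congruent modulo $p$, hence equal. This contradicts $\sum y_j=0$.

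Thus $2|\delta|^{2n}$ is even. By (4), $|s|^2/6$ is integral, so $s$ is even. The number of odd $\xi_j$ is then even, and (4) improves the bound to $\nu(s)\ge3$.

The set of indices with $\xi_j$ odd is nonempty and omits $6$, so it has two or four elements. Let $D(y)$ be this set or its complement, whichever has two elements. If $y\perp y'$, then $\sum\bar\xi_j\xi'_j=\bar ss'/6$ is even. So $D(y)$ and $D(y')$ are equal or disjoint.

Let $\mathcal K$ be the simplicial complex whose vertices are the two-element subsets of $\{1,\dots,6\}$ and whose simplices are the disjoint families. The map $D$ sends each frame to a simplex. Given a path of frames, choose for each move a line that it preserves. The images of these lines form a walk in $\mathcal K$, whose homotopy class does not depend on the choices.

We obtain a homomorphism $\pi_1(\mathcal F)\to\pi_1(\mathcal K)$. It kills loops of width at most four, since one line can be chosen throughout. By Lemma 3.3, it kills all trivial loops, and so factors through the kernel of $\Gamma_5\to U_5$.

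The quadrangle maps to the cycle $45,12,56,13$. Each edge of $\mathcal K$ lies in exactly one triangle, so $\mathcal K$ retracts onto the graph obtained by replacing each triangle with a tripod. There the cycle becomes an embedded cycle of length eight, which has infinite order. ∎

### 6.2 A complete case: $\sqrt\Pi$ on qubits

A rig groupoid is a groupoid with two symmetric monoidal structures $\oplus$ and $\otimes$, the second distributing over the first. The language $\sqrt\Pi$ [5] is the free one on arrows $\omega:1\to1$ and $V:1\oplus1\to1\oplus1$ satisfying
$$\omega^8=\mathrm{id},\qquad V^2=X,\qquad VSV=SVS.$$
Here $X$ is the symmetry of $\oplus$, and $S=\mathrm{id}\oplus\omega^2$. We have normalised $V$ so that the third equation carries no scalar. Its matrix is $HSH$.

By coherence [12], each type is isomorphic to a sum of copies of $1$. Their number is its *dimension*.

**Corollary 6.2.** At types of dimension other than $5$ and $6$, two terms of $\sqrt\Pi$ with the same matrix are provably equal. This includes $n$ qubits for every $n$. The statement fails in dimension $5$. After adding (P$_{\pm1}$), it holds in all dimensions.

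*Proof.* The structure of $\oplus$ and the equation $\omega^8=\mathrm{id}$ give an action of $M_N$ on the type of dimension $N$. Scalars are central, and we write them as factors.

Put $H=\omega^{-1}SVS$. The third equation gives $HS=VH$ and $HV=SH$. It also gives $(SVS)^2=SXSX=\omega^2$, so $H^2=\mathrm{id}$. Hence $HXH=S^2$, and (G1) follows.

The two sides of (G2) equal $\omega^2V^{-1}$ and $S^2VS^2$. These agree, as one sees by conjugating $XSX=\omega^2S^{-1}$ by $H$. Relations (G3) and (G4) are the interchange laws for $\oplus$ and $\otimes$.

By distributivity, every term is a composite of permutations and of copies of $\omega$ and $V=HSH$ acting on summands. So $\Gamma_N$ maps onto the automorphism group of the type. The positive statements follow from Lemma 3.7(2) and Theorems 5.2 and 5.4.

For the negative statement, take the rig groupoid with automorphism groups $U_N$, and replace $U_5$ by $\Gamma_5$. Operations with a result of any other dimension are computed on matrices. A sum of two smaller dimensions is mapped into $\Gamma_5$ by placing generators on the corresponding indices. This is well defined because $U_N=\Gamma_N$ for $N\le4$, and generators on disjoint indices commute.

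Since $5$ is prime, the only products of dimension $5$ are multiplications by scalars, which are central in $\Gamma_5$. The structural isomorphisms are permutations. In dimension $5$ the rig axioms hold because permutations act on generators by renaming indices. We have a model of $\sqrt\Pi$, and by Theorem 6.1 it distinguishes terms with the same matrix. ∎

## 7 Conclusions

Theorems 5.2 and 5.4, together with Greylyn's theorem, give an explicit finite presentation of $U_N(\mathbb Z[1/\sqrt2,i])$ for every $N$. The difficulty lies in a single critical pair. Reducing its context to two extensions isolates two relations on five indices. They cannot both be dropped in dimension five, and both are derivable once two spare dimensions are available.

One question of redundancy remains. Our derivation of (P$_{\pm1}$) uses a seventh coordinate, while the invariant that obstructs it uses exactly five. We have not decided whether Greylyn's relations alone present $U_6$.

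## References

1. X. Bian and P. Selinger. Generators and relations for $U_n(\mathbb Z[\frac12,i])$. QPL 2021. arXiv:2105.14047.
2. X. Bian and P. Selinger. Generators and relations for 2-qubit Clifford+T operators. QPL 2022. arXiv:2204.02217.
3. F. Bonchi, F. Gadducci, A. Kissinger, P. Sobociński and F. Zanasi. String diagram rewrite theory III: Confluence with and without Frobenius. arXiv:2109.06049.
4. K. S. Brown. Presentations for groups acting on simply-connected complexes. *J. Pure Appl. Algebra* 32, 1984.
5. J. Carette, C. Heunen, R. Kaarsgaard and A. Sabry. With a few square roots, quantum computing is as easy as Pi. POPL 2024.
6. J. Carette, C. Heunen, R. Kaarsgaard, N. J. Ross and A. Sabry. Free quantum computing. 2026.
7. A. Clément. A complete equational theory for real-Clifford+CH quantum circuits. arXiv:2602.06644.
8. W. Fang, C. Heunen and R. Kaarsgaard. Hadamard-Pi: Equational quantum programming. POPL 2026.
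9. B. Giles and P. Selinger. Exact synthesis of multiqubit Clifford+T circuits. *Phys. Rev. A* 87, 2013. arXiv:1212.0506.
10. S. E. M. Greylyn. Generators and relations for the group $U_4(\mathbb Z[1/\sqrt2,i])$. Thesis, Dalhousie University, 2014. arXiv:1408.6204.
11. E. Jeandel, S. Perdrix and R. Vilmart. A complete axiomatisation of the ZX-calculus for Clifford+T quantum mechanics. LICS 2018.
12. M. L. Laplaza. Coherence for distributivity. In *Coherence in Categories*, LNM 281, 1972.
13. S. M. Li, N. J. Ross and P. Selinger. Generators and relations for the group $O_n(\mathbb Z[1/2])$. QPL 2021. arXiv:2106.01175.
14. M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Ann. of Math.* 43, 1942.
15. J.-P. Serre. *Trees*. Springer, 1980.
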